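\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}

\title{Sparse Maximally Linkless Graphs of Higher Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Aires constructed $3$-connected maximally linkless graphs with $m\le\frac{14}{5}n$ edges. The sparser families found since then all have connectivity~$2$. We lower the ratio for $3$-connected graphs to $\frac{11}{4}$, and show that for $n\ge63$ every number of edges from $\frac{11}{4}n$ to the maximum $4n-10$ occurs. We also construct $5$-connected maximally linkless graphs with $3n-9$ edges for every $n\ge25$. Thus $5$ is the highest connectivity at which a maximally linkless graph can have fewer edges than a maximally planar graph of the same order.
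\end{abstract}

\section{Introduction}

All graphs here are finite and simple, and $n$ and $m$ denote their numbers of vertices and edges. A graph is \emph{linkless} if it has an embedding in $\RR^3$ in which every two disjoint cycles form a trivial link. It is \emph{maximally linkless} if it is linkless and ceases to be so whenever two nonadjacent vertices are joined. Robertson, Seymour, and Thomas~\cite{RST} proved that three conditions on a graph are equivalent: it is linkless; it has an embedding in which every two disjoint cycles have linking number zero; and it has no minor in the Petersen family, a list of seven graphs that includes $K_6$ and $K_{3,3,1}$.

Mader's bound for graphs with no $K_6$ minor~\cite{Mader} gives $m\le4n-10$ for linkless graphs with $n\ge4$. The \emph{cone} over a plane triangulation, obtained by joining one new vertex to all the others, is linkless~\cite{Sachs} and attains this bound, so it is maximally linkless. It is much less clear how few edges a maximally linkless graph can have. J{\o}rgensen~\cite{Jorgensen} and Dehkordi and Farr~\cite{DF} gave families with $3n-3$ edges. Aires~\cite{Aires} then showed that the number can drop below the $3n-6$ edges of a maximally planar graph. By gluing copies of a $13$-vertex graph along a triangle, he obtained $3$-connected examples with $\frac{14}{5}n-\frac{27}{5}$ edges.

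Naimi, Pavelescu, and Pavelescu~\cite{NPP} found two further families, one with $3n-5$ edges and one with fewer than $\frac{25}{12}n$. The second gives the best ratio known. It is assembled along single edges from triangles and copies of a graph $Q_{13,3}$, so it has connectivity~$2$. This cannot be repaired: Maharry~\cite{Maharry} proved that $Q_{13,3}$ is a minor of no other $3$-connected linkless graph. To our knowledge, the sparsest known infinite families still have $\frac{14}{5}n-\frac{27}{5}$ edges in the $3$-connected case and $3n-5$ edges in the $4$-connected case.

We improve both bounds. We construct maximally linkless graphs that are
\begin{itemize}
\item $3$-connected with $m\le\frac{11}{4}n-\frac52$, for every $n\ge15$;
\item $4$-connected with $m=3n-9$, for every $n\ge15$;
\item $5$-connected with $m=3n-9$, for every $n\ge25$.
\end{itemize}
The last family shows that the phenomenon discovered by Aires does not depend on gluing along cliques. Its connectivity is best possible, since a $6$-connected graph has at least $3n$ edges. We do not lower the ratio $\frac{25}{12}$ for graphs of connectivity~$2$.

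Our starting point is the $3\times5$ grid on the standard torus. Two linked cycles in this grid would need $16$ vertices, and it has only $15$. Linkless embeddings on the standard torus have also been studied by Hall~\cite{Hall}. The use of explicit partitions to certify maximality and the gluing along a triangle follow~\cite{Aires}, and the idea of enlarging a planar part of a small example appears in~\cite{Jorgensen,NPP}.

\section{Main Results}

Let $\Gamma$ be the Cartesian product of a triangle and a $5$-cycle. Its vertices are $a_i,b_i,c_i$ for $i\in\ZZ_5$. Its edges form three \emph{rows}, namely the $5$-cycles
\[
a_0a_1a_2a_3a_4,\qquad b_0b_1b_2b_3b_4,\qquad c_0c_1c_2c_3c_4,
\]
and five \emph{columns}, namely the triangles $a_ib_ic_i$.

A \emph{$k$-fan} from a vertex $x$ to a cycle $R$ not containing $x$ is a set of $k$ paths from $x$ to $R$ that are disjoint except at $x$ and meet $R$ only at their last vertices.

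\begin{defn}
A \emph{patch} on a $5$-cycle $R$ is a graph drawn without crossings in a closed disk with boundary $R$, such that every face inside the disk is a triangle and every interior vertex has a $4$-fan to $R$. A \emph{patched grid} is the union of $\Gamma$ with three disjoint patches, one on each row.
\end{defn}

By Euler's formula, a patch with $i$ interior vertices has $3i+2$ edges besides those of $R$. Every $i\ge0$ occurs. For $i=0$, add the chords $a_0a_2$ and $a_0a_3$ to the first row. For $i\ge1$, take a new path $z_1\cdots z_i$, join each of its vertices to $a_0$ and $a_2$, join $z_1$ to $a_1$, and join $z_i$ to $a_3$ and $a_4$. Each $z_j$ then has a $4$-fan ending at $a_0,a_1,a_2,a_3$. When $i=1$ this patch is a wheel. Hence patched grids exist for every $n\ge15$, and they have
\[
m=30+3(n-15)+6=3n-9.
\]

We shall use the two paths theorem in the following form~\cite[(2.3) and (2.4)]{RS}. Let $\Omega$ be a cyclically ordered set of vertices of a graph $F$, and suppose that whenever at most three vertices are deleted from $F$, every remaining component meets $\Omega$. Then either $F$ can be drawn without crossings in a disk with $\Omega$ on the boundary in the given order, or $F$ contains a \emph{cross}: two disjoint paths whose four ends alternate around $\Omega$ and which have no other vertex in $\Omega$.

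\begin{thm}\label{thm:grid}
Every patched grid $G$ is maximally linkless. Moreover, adding any edge to $G$ creates a $K_6$ minor.
\end{thm}

\begin{proof}
View $S^3=\RR^3\cup\{\infty\}$ as the union of two solid tori $V$ and $W$ meeting in the standard torus. Draw $\Gamma$ as a grid on this torus so that the columns bound disjoint meridian disks of $V$ and the rows bound disjoint meridian disks of $W$. Draw the three patches in the latter disks, avoiding $\infty$.

Each column bounds a disk whose interior misses $G$. So does each cycle contained in a patch: take the disk it bounds in the drawing of the patch, and push the interior slightly to one side within $W$. Therefore
\begin{itemize}
\item[$(*)$] a column, or a cycle contained in a patch, has linking number zero with every cycle of $G$ disjoint from it.
\end{itemize}
Suppose that two disjoint cycles $Z_1,Z_2$ have nonzero linking number. Choose them with as few edges outside $\Gamma$ as possible and, subject to that, with least total length. By $(*)$, neither is a column and neither is contained in a patch.

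First, neither cycle uses two edges of one column. If $Z_2$ did, that column would be disjoint from $Z_1$. Replacing the two edges by the third would then shorten $Z_2$, and by $(*)$ it would not change the linking number. The same argument applies to $Z_1$.

Second, both cycles lie in $\Gamma$. Suppose that $Z_1$ has an edge outside $\Gamma$, in the patch on a row $R$. As $Z_1$ is not contained in the patch, this edge lies on a subpath $P$ of $Z_1$ that has two distinct ends on $R$ and otherwise runs through the interior of the disk. Let $P'$ be the shorter path in $R$ between these ends. Since $R$ has length five, $P'$ has at most one internal vertex.

Suppose that $P'$ has an internal vertex $z$ and that $z$ lies on $Z_2$. Both neighbors of $z$ in $R$ belong to $Z_1$, and $Z_2$ uses at most one column edge at $z$. So some edge of $Z_2$ leads from $z$ into the region of the disk bounded by $P\cup P'$. The only point of the boundary of this region that $Z_2$ can meet is $z$. Hence $Z_2$ is contained in the patch, which we have excluded.

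Thus $P\cup P'$ is a cycle of the patch disjoint from $Z_2$. By $(*)$, replacing $P$ by $P'$ turns $Z_1$ into a closed walk having the same linking number with $Z_2$. In homology this walk is a sum of cycles contained in it, and one of them has nonzero linking number with $Z_2$. That cycle has fewer edges outside $\Gamma$ than $Z_1$, contrary to our choice.

So $Z_1$ and $Z_2$ are disjoint simple closed curves on the torus. Neither bounds a disk on the torus, since the interior of such a disk could be pushed into $V$. They are therefore parallel, each winding $p$ times in the direction of the rows and $q$ times in the direction of the columns, and their linking number is $\pm pq$. As $pq\ne0$, each has at least $5|p|+3|q|\ge8$ vertices. But $\Gamma$ has only $15$ vertices. This contradiction shows that all linking numbers vanish, so $G$ is linkless.

Now let $u,v$ be nonadjacent vertices of $G$. We find a $K_6$ minor in $G+uv$.

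Suppose first that $u$ and $v$ lie in the same patch $D$, which has boundary $R$ and $i$ interior vertices. The graph $D+uv$ cannot be drawn in a disk with the vertices of $R$ on the boundary. Otherwise a new vertex joined to all of $R$ would give a planar graph with $i+6$ vertices and $3i+13>3(i+6)-6$ edges. The $4$-fans supply the hypothesis of the two paths theorem, so $D+uv$ has a cross with ends on $R$. The union of $R$ and this cross has a $K_4$ minor in which every branch set meets $R$. The other two rows are adjacent to each other, and each contains a neighbor of every vertex of $R$. They complete a $K_6$ minor.

Suppose next that $u$ and $v$ lie in different patches, say those on the first and second rows. Contract a path, possibly trivial, from $u$ to a vertex $a_i$, and another from $v$ to a vertex $b_j$, each meeting $\Gamma$ only at its last vertex. We may arrange that $i\ne j$. Indeed, if $u$ or $v$ is interior to its patch then its fan offers four choices, and otherwise $i\ne j$ because $u$ and $v$ are nonadjacent. So $\Gamma+a_ib_j$ is a minor of $G+uv$, and by the symmetry of $\Gamma$ we may take the new edge to be $a_0b_1$ or $a_0b_2$. In each case, partition the other thirteen vertices into four connected sets as follows.

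\begin{center}
\begin{tabular}{|c|cccc|}
\hline
New edge & $S_1$ & $S_2$ & $S_3$ & $S_4$\\
\hline
$a_0b_1$ & $a_1a_2a_3$ & $b_3b_4b_0$ & $c_0c_1$ & $b_2c_2c_3c_4a_4$\\
$a_0b_2$ & $a_1a_2$ & $b_0b_1$ & $c_0c_1c_2$ & $a_3b_3c_3c_4b_4a_4$\\
\hline
\end{tabular}
\end{center}

Each end of the new edge has one neighbor in each of the four sets. The sets are joined to one another by the following edges.

\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
New edge & $S_1S_2$ & $S_1S_3$ & $S_1S_4$ & $S_2S_3$ & $S_2S_4$ & $S_3S_4$\\
\hline
$a_0b_1$ & $a_3b_3$ & $a_1c_1$ & $a_2b_2$ & $b_0c_0$ & $b_3c_3$ & $c_1c_2$\\
$a_0b_2$ & $a_1b_1$ & $a_1c_1$ & $a_2a_3$ & $b_1c_1$ & $b_0b_4$ & $c_2c_3$\\
\hline
\end{tabular}
\end{center}

Contracting the four sets gives $K_6$.
\end{proof}

The freedom to choose the patches lets us control the connectivity.

\begin{thm}\label{thm:five}
Every patched grid is $4$-connected, and for every $n\ge25$ there is a $5$-connected patched grid on $n$ vertices. Hence there are maximally linkless graphs with $3n-9$ edges that are $4$-connected for every $n\ge15$, and $5$-connected for every $n\ge25$.
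\end{thm}

\begin{proof}
Delete at most three vertices from $\Gamma$. If some row is untouched, then every remaining vertex lies in that row or has a neighbor in it. Otherwise each row loses exactly one vertex and stays connected, and an untouched column joins the three rows. So $\Gamma$ is $4$-connected. Every other vertex of a patched grid has a $4$-fan to a row, so the patched grid is also $4$-connected.

Suppose now that each patch of $G$ has an interior vertex, and that every interior vertex has a $5$-fan to its row. We claim that $G$ is $5$-connected. Let $X$ be a set of at most four vertices. Because of the fans, every component of $G-X$ meets $\Gamma-X$. If $X$ contains at most three vertices of $\Gamma$, then $\Gamma-X$ is connected and we are done. Otherwise $X$ lies in $\Gamma$. The remaining vertices of each row are then joined to one another through a $5$-fan in its patch, and one of the five columns avoids $X$ and joins the three rows. This proves the claim.

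There is a $5$-connected plane triangulation on $N$ vertices for every $N\ge14$. For instance, cubic polyhedra whose faces are twelve pentagons and $N-12$ hexagons exist by~\cite{GM} and are cyclically $5$-edge-connected by~\cite{Doslic}, so their duals will do. Take such a triangulation with $N=n-11$, and delete a vertex $w$ of degree five. What remains is a triangulated disk, bounded by the cycle on the neighbors of $w$, with $n-17$ interior vertices. Each interior vertex was joined to $w$ by five internally disjoint paths, so it has a $5$-fan to the boundary. Use this patch on one row and wheels on the other two. The result has $15+(n-17)+2=n$ vertices and is $5$-connected by the claim.
\end{proof}

To bring the ratio below $3$, we glue patched grids along a column. The union of two linkless graphs whose intersection is a triangle is linkless~\cite{HLS}. The next lemma is the gluing argument of~\cite{Aires}; a more general criterion is given in~\cite{NPP}.

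\begin{lem}\label{lem:glue}
Let $G_1$ and $G_2$ be $3$-connected maximally linkless graphs whose intersection is a triangle $\Delta$. If no vertex of $G_1$ is adjacent to all three vertices of $\Delta$, then $G_1\cup G_2$ is $3$-connected and maximally linkless.
\end{lem}

\begin{proof}
The union is linkless, and it is $3$-connected because the two graphs share three vertices. No edge can be added within $G_1$ or $G_2$. Suppose we add an edge $uv$ with $u$ in $G_1-\Delta$ and $v$ in $G_2-\Delta$. Choose $x\in\Delta$ not adjacent to $u$. As $G_2$ is $3$-connected, it has a path from $v$ to $x$ avoiding the other two vertices of $\Delta$. Contracting this path gives the minor $G_1+ux$, which is not linkless.
\end{proof}

\begin{thm}\label{thm:three}
For every $n\ge15$ there is a $3$-connected maximally linkless graph with $n$ vertices and
\[
m=3n-6-3\left\lfloor\frac{n-3}{12}\right\rfloor\le\frac{11}{4}n-\frac52
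\]
edges.
\end{thm}

\begin{proof}
For $k\ge1$ and $n\ge12k+3$, take $k-1$ patched grids on $15$ vertices and one on $n-12(k-1)$ vertices. Let $H(n,k)$ be obtained by identifying their columns $a_0b_0c_0$. A vertex outside this column is adjacent to at most one vertex in it, namely the one in its own patch. By Theorems~\ref{thm:grid} and~\ref{thm:five} and repeated use of Lemma~\ref{lem:glue}, $H(n,k)$ is $3$-connected and maximally linkless.

Each of the $k-1$ small grids contributes $12$ further vertices and $33$ further edges. So $H(n,k)$ has $n$ vertices and
\[
3\bigl(n-12(k-1)\bigr)-9+33(k-1)=3n-6-3k
\]
edges. Take $k=\lfloor(n-3)/12\rfloor$, which is at least $(n-14)/12$.
\end{proof}

The proof of Lemma~\ref{lem:glue} also shows that adding any edge to $H(n,k)$ creates a $K_6$ minor, as it does for the graphs in~\cite{Aires}. We finish by showing that there are no gaps between $\frac{11}{4}n$ and Mader's bound.

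\begin{thm}
For all integers $n\ge63$ and $m$ with $\frac{11}{4}n\le m\le4n-10$, there is a $3$-connected maximally linkless graph with $n$ vertices and $m$ edges.
\end{thm}

\begin{proof}
Let $K=\lfloor(n-6)/12\rfloor$, and let $1\le k\le K$ and $1\le j\le n-3-12k$. The cone over a triangulation on $j+2$ vertices is $3$-connected and maximally linkless, and has $4j+2$ edges. Identify one of its triangles with the common column of $H(n-j,k)$. By Lemma~\ref{lem:glue}, the result is a $3$-connected maximally linkless graph with $n$ vertices and $3n-7-3k+j$ edges. The choices $j=1,2,3$ are available for every $k$, and give all values from $3n-6-3K<\frac{11}{4}n$ to $3n-7$. The choice $k=1$ gives all values from $3n-9$ to $4n-25$.

It remains to treat $m=4n-10-t$ with $0\le t\le14$. Here we extend an example with $t=1$ from~\cite{NPP}. Begin with a bipyramid on $n-1-4t\ge6$ vertices, and $t$ times in succession glue an octahedron onto a face. This gives a plane triangulation $T$ with $n-1-t$ vertices, no $K_4$ subgraph, and distinct separating triangles $\Delta_1,\dots,\Delta_t$. Let $C$ be the cone over $T$, with new vertex $u$, and for each $i$ add a vertex $w_i$ adjacent to the three vertices of $\Delta_i$. The resulting graph is $3$-connected and linkless, with $n$ vertices and $4(n-t)-10+3t=m$ edges.

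No edge can be added within $C$. Suppose we add $w_ix$ with $x$ in $T-\Delta_i$. Some $y\in\Delta_i$ is not adjacent to $x$, and contracting $w_iy$ gives the minor $C+xy$, which is not linkless. Adding $w_iw_j$ reduces to this case on contracting $w_j$ to a vertex of $\Delta_j-\Delta_i$. Finally, suppose we add $w_iu$. As $T$ is 3-connected, each component of $T-\Delta_i$ contains a neighbor of every vertex of $\Delta_i$. Contract two of these components to vertices $p$ and $q$. Then $\Delta_i$, $\{p,q,w_i\}$ and $\{u\}$ are the parts of a $K_{3,3,1}$ subgraph. So the graph is maximally linkless.
\end{proof}

\section{Conclusion}

Let $c_k$ be the limit inferior, as $n\to\infty$, of the least ratio $m/n$ among $k$-connected maximally linkless graphs on $n$ vertices. We have shown that
\[
c_3\le\frac{11}{4}\qquad\text{and}\qquad c_4\le c_5\le3.
\]
It is known that $2\le c_2\le\frac{25}{12}$~\cite{Aires,NPP}. At the other end, every sufficiently large $6$-connected graph with no $K_6$ minor can be made planar by deleting one vertex~\cite{KNTW}. If such a graph is maximally linkless then it is the cone over a triangulation, so $c_6=4$. Theorem~\ref{thm:five} shows that connectivity $6$ cannot be weakened to $5$ in this statement.

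We have no lower bounds matching our constructions, and the exact values of $c_2,\dots,c_5$ remain open. In particular, we ask whether there is a constant $C$ such that every $4$-connected maximally linkless graph has at least $3n-C$ edges. This would give $c_4=c_5=3$. The graph $Q_{13,3}$, with $13$ vertices and $26$ edges, shows that $C$ would have to be at least $13$.

\end{document}
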